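\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\lct}{\operatorname{lct}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\OO}{\mathcal{O}}

\title{Thresholds of all quasismooth Fano threefold hypersurfaces of index one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the global log canonical threshold of an anticanonically embedded quasismooth weighted Fano threefold hypersurface is computed by an anticanonical divisor, and is at least $1$ if there is no such divisor. The hypersurface need not be general or terminal, and its degree is arbitrary. For the $95$ terminal families, we deduce the optimal lower bound $11/21$, and the value $1$ for a general member of every family.
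\end{abstract}

\maketitle

\section{Introduction.}
\label{section:intro}

Consider a complex Fano variety $X$ with log terminal singularities. For an effective $\QQ$-Cartier $\QQ$-divisor $B$ on it, write $\lct(X,B)$ for the largest $\lambda$ such that $(X,\lambda B)$ is log canonical.

\begin{definition}
The infimum of the numbers $\lct(X,B)$ over all $B\equiv-K_X$ is called the global log canonical threshold of $X$, and is denoted by $\lct(X)$.
\end{definition}

This is Tian's $\alpha$-invariant. It is used to construct K\"ahler--Einstein metrics (see \cite{Ti87}, \cite{DeKo01}), and to describe birational maps of products of Fano varieties (see \cite{Pu05}, \cite{Ch08}).

Let $X$ be a well-formed quasismooth hypersurface in $\PP(a_0,\ldots,a_4)$ of degree $d=\sum a_i-1$, where $a_0\leqslant\cdots\leqslant a_4$. Such threefolds form $48$ infinite series and $4442$ sporadic families by \cite{JoKo01}. Exactly $95$ families consist of terminal threefolds. They have $a_0=1$ and are listed in Table~5 in \cite{IF00}.

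\begin{example}
\label{example:known}
Suppose that $X$ is terminal and general. Cheltsov proved in \cite{Ch08} that $\lct(X)=1$ if $-K_X^3\leqslant1$, which covers $90$ families. The same equality holds for the sextic double solid by \cite{Pu05}. For the other four families, lower bounds smaller than $1$ can be found in \cite{Ch09}, \cite{CPW14}.
\end{example}

Without the generality assumption, Kim, Okada and Won proved in \cite{KOW} that $\lct(X)\geqslant1/2$ if $X$ is terminal. This bound is used in the proof of K-stability in \cite{CaOk}. Sano and Tasin obtained in \cite{SaTa} better bounds when every $a_i$ divides $d$. Our main result applies to every $X$.

\begin{theorem}
\label{theorem:main}
Let $X$ be any well-formed quasismooth hypersurface in $\PP(a_0,\ldots,a_4)$ of degree $\sum a_i-1$. Then $(X,\frac1nD)$ is log canonical for every prime divisor $D\in|-nK_X|$ with $n\geqslant2$. In particular, we have $\lct(X)\geqslant1$ if $|-K_X|$ is empty, and otherwise
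$$
\lct\big(X\big)=\min\Big\{\lct\big(X,T\big)\ \Big\vert\ T\in\big|-K_X\big|\Big\}.
$$
\end{theorem}

Every surface in $|-K_X|$ is quasismooth outside a finite set. So the right-hand side involves only thresholds of isolated hypersurface singularities, which are read off from the equation of $X$.

\begin{corollary}
\label{corollary:general}
A general member of each of the $95$ families has $\lct(X)=1$.
\end{corollary}

For the quartic threefold, this was conjectured in \cite{CPW14} (cf. \cite{Pu05}).

\begin{corollary}
\label{corollary:bound}
Let $X$ be any quasismooth member of the $95$ families. Let $a$ be the largest of the numbers $a_1,\ldots,a_4$ that divides $d-1$, and put $a=0$ if there is none. Then
$$
\lct\big(X\big)\geqslant1-\frac ad\geqslant\frac{11}{21}.
$$
In particular, if $a=0$, then $\lct(X)=1$ for all quasismooth members of the family.
\end{corollary}

The number $11/21$ is optimal. Examples of the following shape are considered in \cite{KOW}.

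\begin{example}
Let $X\subset\PP(1,1,3,7,10)$ be given by
$$
w^2y+t^3+z^7+y^{21}+x^{21}=0,
$$
where $x,y,z,t,w$ have weights $1,1,3,7,10$. The surface $y=0$ has threshold $1/3+1/7+1/21$ at the singular point of $X$. Hence $\lct(X)=11/21$.
\end{example}

It is observed in \cite{ChPa17} that the theorem on direct products in \cite{Ch08} applies to every member of the $95$ families with $\lct(X)=1$. Theorem~\ref{theorem:main} says which members these are.

We do not prove Theorem~\ref{theorem:main} in higher dimensions, but the first step of the proof works there.

\begin{theorem}
\label{theorem:higher}
Let $X\subset\PP(a_0,\ldots,a_N)$ be a well-formed quasismooth hypersurface of degree $\sum a_i-1$, where $N\geqslant4$ and $a_1,\ldots,a_N\geqslant2$. If $a_0\geqslant2$, then $\lct(X)\geqslant1$. If $a_0=1$ and the only divisor in $|-K_X|$ is quasismooth, then $\lct(X)=1$.
\end{theorem}

Several ideas that we use come from earlier work. We apply Nadel vanishing to a multiple of a divisor that is not log canonical and then count monomials, as Zhuang does in \cite{Zh20}. Lemma~\ref{lemma:translation} is a weighted refinement of Pukhlikov's cone argument in \cite{Pu98}; it answers Question~1.3 in \cite{SaTa}. Restriction to a surface in a special direction goes back to \cite{Pu05}. Quadratic involutions are constructed in \cite{CPR}, and we apply them to a single divisor in the way the Geiser involution is applied in \cite{CPW16}.

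The paper is arranged as follows:
\begin{itemize}
\item Section~\ref{section:the-proof} contains the proofs of Theorems~\ref{theorem:main} and \ref{theorem:higher}, apart from Lemmas~\ref{lemma:curves}, \ref{lemma:involution}, \ref{lemma:transversal}, \ref{lemma:tangent};
\item these lemmas are proved in Sections~\ref{section:curves}, \ref{section:involutions}, \ref{section:transversal}, \ref{section:tangent}, with the help of the local results in Section~\ref{section:surfaces};
\item Corollaries~\ref{corollary:general} and \ref{corollary:bound} are proved in Section~\ref{section:corollaries}.
\end{itemize}

\section{The proof of the main result.}
\label{section:the-proof}

Let $X$ be as in Theorem~\ref{theorem:main}, let $F$ be its equation, and let $R=\bigoplus R_n$ be its graded ring. Then $R_n=H^0(X,-nK_X)$, and $R$ is factorial, so that $-K_X$ generates the class group. We call the elements of $R_n$ \emph{forms} of degree $n$, and the elements of $R_1$ \emph{linear forms}. Put $h=\dim R_1$. For $Y\subseteq X$, let $\hat Y$ be the affine cone over $Y$ without its vertex. For standard facts on log pairs and multiplier ideals, see \cite{Ko97}, \cite{La04}.

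\begin{remark}
\label{remark:coordinate}
A \emph{coordinate surface} is a surface cut out on $X$ by $x_j=0$ in some system of weighted homogeneous coordinates. The derivative $\partial F/\partial x_j$ has no zeros on the locus where this surface is not quasismooth. So this locus is finite, and the surface is normal and irreducible.
\end{remark}

Take $P\in X$ and a point of $\hat X$ over it, with stabilizer $\mu_r\subset\CC^*$. Fixing the value of one non-vanishing coordinate, we get a smooth germ $(U,P)$ such that $X=U/\mu_r$ near $P$. The quotient map is \'etale in codimension one. We call $U$ the \emph{chart} at $P$, and write $\mm$ for its maximal ideal. \emph{Functions, valuations, multiplicities and intersection numbers at $P$ are always taken on the chart.} A form of degree $n$ restricts to a function of character $n\in\mathbb{Z}/r$.

If $y_1,y_2,y_3$ are semi-invariant local coordinates on $U$, then $y_1y_2y_3$ has character $1$, because $-K_X=\OO_X(1)$. If $v$ is a divisorial valuation centered at $P$, with log discrepancy $A(v)$, then
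\begin{equation}
\label{equation:snc}
v\big(y_1y_2y_3\big)\leqslant A(v).
\end{equation}

\begin{lemma}[cf. Lemma~3.1 in \cite{SaTa}]
\label{lemma:vanishing}
Let $Y$ be $X$, or a well-formed weighted projective space, or a coordinate surface in a terminal $X$. Write $K_Y=\OO_Y(\kappa)$. Let $B\equiv\OO_Y(t)$ be an effective $\QQ$-Cartier $\QQ$-divisor, let $\JJ$ be its multiplier ideal on the chart at a quasismooth point $P\in Y$, and let $l>\kappa+t$ be an integer. Then every function of character $l$ in $\JJ:\mm^\infty$ is congruent modulo $\JJ$ to a form of degree~$l$.
\end{lemma}

\begin{proof}
Take a Weil divisor $M$ in the class $\OO_Y(l)$ and a log resolution $\pi\colon\tilde Y\to Y$. The sheaf
$$
\mathcal F=\pi_*\OO_{\tilde Y}\Big(K_{\tilde Y}+\big\lceil\pi^*(M-K_Y-B)\big\rceil\Big)\subseteq\OO_Y(l)
$$
has $H^1(\mathcal F)=0$ by the Kawamata--Viehweg theorem. A local section $\phi$ of $\OO_Y(l)$ lies in $\mathcal F$ if and only if all log discrepancies of $(Y,B-\operatorname{div}\phi)$ are positive. This can be checked on the chart, where it means that $\phi\in\JJ$. Let $\mathcal F'\subseteq\OO_Y(l)$ be the saturation of $\mathcal F$ at $P$. Then $H^0(\mathcal F')\to\mathcal F'/\mathcal F$ is surjective, which is the assertion.
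\end{proof}

\begin{lemma}
\label{lemma:double}
Let $B\equiv-K_X$ be effective, and let $v$ be a divisorial valuation centered at $P$ with $v(B)>A(v)$. Suppose that $(X,2B)$ is log canonical in a punctured neighborhood of $P$. Then for every function $\phi$ of character $1$ there is $\lambda\in R_1$ such that $v(\phi-\lambda)>A(v)$. In particular, a vector space of functions of character $1$ has dimension at most $h$ if $v\leqslant A(v)$ on its non-zero elements.
\end{lemma}

\begin{proof}
For small $\epsilon>0$, the multiplier ideal of $(2-\epsilon)B$ is $\mm$-primary, and its elements satisfy $v>(2-\epsilon)v(B)-A(v)>A(v)$. Apply Lemma~\ref{lemma:vanishing} with $l=1$.
\end{proof}

Log canonicity is preserved by convex combinations, so the first assertion of Theorem~\ref{theorem:main} implies the second. Suppose that the first assertion fails for a prime divisor $D$, given by a form $g$ of degree $n\geqslant2$. We choose $n$ as small as possible.

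\begin{lemma}
\label{lemma:curves}
Let $Z\subset X$ be an irreducible curve. Then $\mult_{\hat Z}(g)\leqslant n$. Moreover, we have $\mult_{\hat Z}(g)\leqslant n/2$ if $h\leqslant1$, or if $h=2$ and $Z$ is not a base curve of $|-K_X|$.
\end{lemma}

\begin{proof}
This is proved in Section~\ref{section:curves}.
\end{proof}

Thus $(X,\frac1nD)$ is log canonical outside a finite set. Fix a point $P$ and a divisorial valuation $v$ centered at $P$ such that $v(g)>nA(v)$. Then
\begin{equation}
\label{equation:mult}
\mult_P(g)>n.
\end{equation}
Lemma~\ref{lemma:double} applies to $\frac1nD$ if $h\leqslant1$, or if $h=2$ and $P$ is not a base point of $|-K_X|$.

\begin{lemma}
\label{lemma:characters}
We have $h\geqslant1$. If $h=1$, then no local coordinate at $P$ has character $0$ or $1$. In this case $r\geqslant2$, and the linear form lies in $\mm^2$.
\end{lemma}

\begin{proof}
Use \eqref{equation:snc} and Lemma~\ref{lemma:double}. The function $y_1y_2y_3$ shows that $h\ne0$. If $y_1$ has character $0$ or $1$, then $y_2y_3$ or $y_1$ is another function of character $1$, with a smaller value of $v$. So $h\neq1$ in this case.
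\end{proof}

Up to this point the dimension of $X$ played no role. So Lemma~\ref{lemma:characters} proves Theorem~\ref{theorem:higher}.

We say that $P$ is a \emph{vertex} if some coordinate $w$ of weight $r$ does not vanish at $P$. Suppose for a moment that this is so. We may assume that the other coordinates vanish at $P$, and that $U$ is given by $w=1$. Among the coordinates $\ell$ such that $F$ contains a monomial $w^e\ell$, choose one of the largest weight $c$. The remaining coordinates $y_1,y_2,y_3$ are local coordinates on $U$. Their weights $b_1,b_2,b_3$ satisfy
$$
b_1+b_2+b_3=(e-1)r+1,
$$
so $e\geqslant2$. Let $\nu$ be the monomial valuation on $U$ with $\nu(y_i)=b_i$. Expand $\ell$ as a power series in $y_1,y_2,y_3$, and subtract from $\ell$ the terms of weight at most $c$, homogenized by $w$. They include all linear terms. After this change of coordinates we have
$$
\ell\in\mm^2,\qquad\nu(\ell)\geqslant c+r.
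$$
On $U$, the functions $\ell$ and $F|_{\ell=0}$ differ by a unit. So $F$ is the sum of $w^e\ell$ and of terms of smaller degree in $w$. Let $T$ be the surface $\ell=0$.

\begin{remark}
\label{remark:vertex}
Suppose that a non-zero linear form lies in $\mm^2$. Its differential is then proportional to $dF$ over $P$, so $c=1$ if $P$ is a vertex. If $r\geqslant2$ and no local coordinate has character $0$, then $P$ is a vertex. Indeed, the four other coordinates give local coordinates on $\hat X$, so only one of their weights is divisible by $r$.
\end{remark}

\begin{lemma}
\label{lemma:T}
Let $P$ be a vertex. If $c\geqslant2$, then $(X,\frac1cT)$ is log canonical at $P$. In all cases $D\ne T$ and $\nu(g)\nu(\ell)\leqslant nd$.
\end{lemma}

\begin{proof}
Let $c\geqslant2$. Then $(X,\frac2cT)$ is log canonical in a punctured neighborhood of $P$ by Remark~\ref{remark:coordinate}. For every $\lambda\in R_1$, the function $y_1y_2y_3-\lambda$ is a unit, or a local coordinate, or $y_1y_2y_3$. So it defines a log canonical divisor, and $(X,\frac1cT)$ is log canonical at $P$ by Lemma~\ref{lemma:double}. Hence $D\ne T$. If $c=1$, then $D\ne T$ because $n\geqslant2$.

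Put $M=b_1b_2b_3$, and let $H$ be given by a general combination of the forms $y_i^{M/b_i}$. It contains no component of $D\cap T$ through $P$. Therefore
$$
\frac{\nu(g)\nu(\ell)M}{b_1b_2b_3}\leqslant\big(D\cdot T\cdot H\big)_P\leqslant rncM\big(-K_X^3\big)=\frac{ndM}{b_1b_2b_3}.\qedhere
$$
\end{proof}

\begin{lemma}
We have $h\geqslant2$.
\end{lemma}

\begin{proof}
Suppose that $h=1$. By Lemma~\ref{lemma:characters} and Remark~\ref{remark:vertex}, the point $P$ is a vertex with $c=1$, and $r$ divides no $b_i$. We may assume that $2\leqslant b_1\leqslant b_2\leqslant b_3$.

Suppose that $b_3<r$. Then $e\leqslant3$, and $e=3$ forces $b_1\geqslant3$. So $b_1\geqslant e$, and Lemma~\ref{lemma:T} gives
$$
e\mult_P(g)\leqslant\nu(g)\leqslant n(er+1)/(r+1)<en,
$$
contrary to \eqref{equation:mult}. Thus $b_3>r$, and $d=b_1+b_2+b_3+r<4b_3$.

Let $L$ be the curve $\ell=y_1=y_2=0$. If $L\not\subset X$, then a general surface $y_1^{b_2}=\alpha y_2^{b_1}$ contains no component of $D\cap T$. Intersecting it with $D\cdot T$, we get $2b_1\mult_P(g)\leqslant nd/b_3<4n$, contrary to \eqref{equation:mult}.

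So $L\subset X$. The derivative $\partial F/\partial\ell$ has a zero on $L$. By quasismoothness, $F$ contains a monomial $y_iy_3^sw^{s'}$ with $\{i,j\}=\{1,2\}$. Here $s\geqslant1$ because $\ell\in\mm^2$, and $s\leqslant2$ because $d-b_i<3b_3$. Comparing characters, we get $b_j\equiv(s-1)b_3\bmod r$. Hence $s=2$, and $y_j$ and $y_3$ have the same character. Call them $y'$ and $y''$, so that $v(y')\leqslant v(y'')$. Every non-zero function $y_iy'(\alpha y'+\beta y'')$ has character $1$ and satisfies $v\leqslant A(v)$ by \eqref{equation:snc}. This contradicts Lemma~\ref{lemma:double}.
\end{proof}

At each singular point of $X$, some linear form is now a local coordinate. The other two local coordinates have opposite characters, and the stabilizer contains no reflections. So $X$ is terminal and belongs to one of the $95$ families.

\begin{lemma}
\label{lemma:pencil}
If $r=1$, then $P$ is a vertex. Two independent linear forms vanish at $P$ in all cases.
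\end{lemma}

\begin{proof}
If $r\geqslant2$, all linear forms vanish at $P$. Let $r=1$. Lemma~\ref{lemma:vanishing}, applied to $\frac{1-\epsilon}{n}D$ and $l=1$, gives a linear form that does not vanish at $P$. If $h=2$, the span of $1,y_1,y_1y_2$ now contradicts Lemma~\ref{lemma:double}. So $h\geqslant3$.
\end{proof}

\begin{lemma}
\label{lemma:involution}
If $P$ is a vertex with $e=2$, then $c=1$ and $v(\ell)>A(v)$.
\end{lemma}

\begin{proof}
This is proved in Section~\ref{section:involutions}.
\end{proof}

\begin{lemma}
\label{lemma:transversal}
Some non-zero linear form lies in $\mm^2$.
\end{lemma}

\begin{proof}
This is proved in Section~\ref{section:transversal}.
\end{proof}

By Remark~\ref{remark:vertex} and Lemma~\ref{lemma:pencil}, the point $P$ is a vertex with $c=1$.

\begin{lemma}
\label{lemma:tangent}
The point $P$ cannot be a vertex with $c=1$.
\end{lemma}

\begin{proof}
This is proved in Section~\ref{section:tangent}.
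\end{proof}

This contradiction proves Theorem~\ref{theorem:main}.

\section{Curves.}
\label{section:curves}

The following result holds for quasismooth hypersurfaces of any dimension and degree.

\begin{lemma}
\label{lemma:translation}
Let $Z\subset X$ be an irreducible curve, let $g$ be a form of degree $n$, and put $m=\mult_{\hat Z}(g)$. Let $q$ be a positive integer. Suppose that there are $p\in\hat X$ and $z\in\hat Z$ such that $g(p)\ne0$, and $p_i=z_i$ whenever $a_i<q$. Then $qm\leqslant n$.
\end{lemma}

\begin{proof}
Put $\delta=p-z$. The equation $F(\zeta+\delta)=0$ defines a closed subset of the affine surface $\hat Z\cup\{0\}$ that contains $z$. So this subset contains an irreducible closed curve $\Sigma$ through $z$. The regular function $g(\zeta+\delta)$ on $\Sigma$ does not vanish at $z$.

Write $t\ast\zeta$ for the weighted action of $\CC^*$. A non-zero point of $\Sigma$ has the form $\zeta=t\ast\zeta_0$, where $t>0$ and $\zeta_0$ lies in the intersection of $\hat Z$ with the unit sphere, which is compact. The point $\zeta_1=\zeta_0+t^{-1}\ast\delta$ lies in the cone over $X$, and $\|\zeta_1-\zeta_0\|=O(t^{-q})$ as $t\to\infty$. The cone $\hat X$ is smooth, and $g$ has multiplicity at least $m$ at every point of $\hat Z$. So Taylor's formula gives, uniformly in $\zeta_0$,
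$$
\big|g(\zeta+\delta)\big|=t^n\big|g(\zeta_1)\big|=O\big(t^{n-qm}\big).
$$
If $qm>n$, our function tends to zero at infinity on $\Sigma$. This contradicts the maximum principle.
\end{proof}

The hypothesis is empty for $q=a_0$. This gives Lemma~\ref{lemma:curves}, except for the bound $n/2$ when $h\in\{1,2\}$.

In these cases, let $\pi\colon\hat X\to\CC^h$ be given by the linear forms. The closure $W$ of $\pi(\hat Z)$ is a linear subspace of codimension at most one. So $\pi^{-1}(W)$ is either $\hat X$ or the cone over a member of $|-K_X|$. It is irreducible, and $g$ does not vanish on it identically, because $D$ is prime and $n\geqslant2$. Its general point $p$ satisfies $\pi(p)\in\pi(\hat Z)$. So Lemma~\ref{lemma:translation} applies with $q=2$, and Lemma~\ref{lemma:curves} follows.

\section{Quadratic involutions.}
\label{section:involutions}

Here we prove Lemma~\ref{lemma:involution}. We have $r=b_1+b_2+b_3-1\geqslant2$ and
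$$
F=w^2\ell+wf+f',
$$
where $f,f'\in\CC[y_1,y_2,y_3,\ell]$ have degrees $c+r$ and $d=c+2r$. If $\ell$ divides $f$, then $\nu(\ell)=d$, and Lemma~\ref{lemma:T} contradicts \eqref{equation:mult}. So $\ell$ does not divide $f$. Then $\nu(\ell)=c+r$, and $y_1,y_2,y_3$ are algebraically independent modulo $\ell$.

Let $\tau$ be the involution of $R[\ell^{-1}]$ that fixes $y_1,y_2,y_3,\ell$ and satisfies
$$
\tau(w)=-w-\frac f\ell=\frac{f'}{\ell w}.
$$
Then $\tau(g)=\ell^jg'$, where $j\in\mathbb Z$, and $g'$ defines a prime divisor $D'\ne T$ of degree $n'=n-jc$.

\begin{lemma}
We have $j>0$ and $2\leqslant n'<n$.
\end{lemma}

\begin{proof}
The norm $g\tau(g)$ lies in $\CC[y_1,y_2,y_3,\ell^{\pm1}]$, has degree $2n$, and has order $j$ along $T$. So the lowest power of $\ell$ in it is $\ell^j$, and $\nu(g\tau(g))=2n+jr$. We have $\nu(\tau(w))\geqslant d-c-r=r$, which gives $\nu(\tau(g))\geqslant n$. Hence $n<\nu(g)\leqslant n+jr$, and $j>0$. If $n'=1$, then $\tau$ fixes $g'$, so $g=\ell^jg'$ is not prime.
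\end{proof}

Thus $(X,\frac1{n'}D')$ is log canonical by the minimality of $n$.

Let $\Omega$ be the contraction of $dy_1\wedge dy_2\wedge dy_3\wedge d\ell/(2w\ell+f)$ with the Euler vector field. Then $\Omega^n/g$ and $\Omega^c/\ell$ are rational pluricanonical forms on $X$ with divisors $-D$ and $-T$. Since $\tau^*\Omega=-\Omega$, the birational involution $\tau$ of $X$ is crepant from $(X,\frac1cT)$ to itself, and from $(X,\frac1nD)$ to
$$
\Big(X,\ \frac{n'}{n}\cdot\frac{1}{n'}D'+\frac{jc}{n}\cdot\frac1cT\Big).
$$
The valuation $\tau(v)$ has negative log discrepancy for this convex combination. So it has negative log discrepancy for $(X,\frac1cT)$, and then so does $v$. In other words, we have $v(\ell)>cA(v)$. Now $c=1$ by Lemma~\ref{lemma:T}, and Lemma~\ref{lemma:involution} is proved.

\section{Restrictions to surfaces.}
\label{section:surfaces}

The functions with $v>v(\mm)$ form an ideal that contains $\mm^2$ and is strictly contained in $\mm$. Fix a non-zero tangent vector $\xi$ to $U$ at $P$ that is annihilated by their differentials.

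Let $\dd$ be a $\mu_r$-invariant $\mm$-primary ideal on $U$ with $v(\dd)>nA(v)$. Unless stated otherwise, we take $\dd=(g)+\mm^M$ with $M\gg0$. For $\eta=0$, the next lemma is essentially Varchenko's theorem on thresholds of plane curves (see Chapter~6 in \cite{KSC}).

\begin{lemma}
\label{lemma:monomial}
Let $S\subset U$ be a smooth invariant surface through $P$, and let $\eta\in\{0,1\}$. If $\eta=1$, suppose that $S$ is tangent to $\xi$ and $\mult_P(\dd|_S)\leqslant2n$. Then there are semi-invariant coordinates $s,f$ on $S$ and a rational number $k\geqslant1$ such that the monomial valuation $u$ with $u(s)=1$ and $u(f)=k$ satisfies
$$
u\big(\dd|_S\big)>n\big(k+1+\eta\big).
$$
If $\eta=1$, then $k>2$.
\end{lemma}

\begin{proof}
Call a divisor $E$ over $P\in S$ \emph{bad} if $\ord_E(\dd|_S)>n(A(E)+\eta\ord_E(\mm))$. The restriction theorem (Section~9.5.A in \cite{La04}) gives
$$
\JJ\Big(S,\tfrac{1-\epsilon}{n}\cdot\dd|_S\Big)\subseteq\JJ\Big(U,(1-\epsilon)S+\tfrac{1-\epsilon}{n}\cdot\dd\Big)\Big|_S.
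$$
For small $\epsilon>0$, all elements of the multiplier ideal on $U$ satisfy $v>v(\mm)$. So the ideal on the left is not trivial. If $\eta=1$, it does not even contain the maximal ideal, because the differentials of its elements annihilate $\xi$. In both cases a bad divisor exists.

If $\mult_P(\dd|_S)>2n$, then $\eta=0$ and we take $k=1$. Suppose that $\mult_P(\dd|_S)\leqslant2n$. Take the shortest sequence of blow ups of points $P_1=P$ and $P_{i+1}\in E_i$, with exceptional curves $E_i$, whose last exceptional curve is bad. Let $nB$ be the divisor of a general element of $\dd|_S$, and let $B_i$ be the proper transform of $B$ after $i$ steps.

Suppose that $P_{i+1}$ is free, that is, it lies on no exceptional curve other than $E_i$. Since $E_i$ is not bad, the boundary $B_i+E_i$ is not log canonical at $P_{i+1}$. So $(B_i\cdot E_i)_{P_{i+1}}>1$ by inversion of adjunction. On the other hand,
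$$
\ord_{E_i}(\mm)\,B_i\cdot E_i\leqslant\mult_P(B)\leqslant2.
$$
Hence $\ord_{E_i}(\mm)=1$, so that all earlier points are free. Moreover, $P_{i+1}$ is the only point of $E_i$ where the local intersection exceeds $1$. By induction, it is fixed by $\mu_r$.

Thus the free points come first, and they lie on a smooth invariant curve $f=0$. Complete $f$ to semi-invariant coordinates $s,f$. All our blow ups are toric in these coordinates, so the bad divisor gives the required $u$. Finally, $n(k+1+\eta)<2nk$, which gives $k>2$ if $\eta=1$.
\end{proof}

For functions $\phi,\phi'$ on $S$ we have the standard inequalities
\begin{equation}
\label{equation:local}
u(\phi)\leqslant k\mult_P(\phi),\qquad u(\phi)u(\phi')\leqslant k\,(\phi\cdot\phi')_P.
\end{equation}
If $x$ is a local coordinate on $S$, then $u(x)$ is either $k$ or a smaller positive integer.

The ideal $\{u>M\}$ has colength
$$
\Lambda(M)=\#\big\{(i,j)\in\mathbb Z_{\geqslant0}^2\ \big\vert\ i+jk\leqslant M\big\}.
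$$
Counting separately for $k\leqslant3$ and for $k>3$, we see that $k>2$ implies
\begin{equation}
\label{equation:count}
\Lambda(k+1)\geqslant6,\quad\Lambda(k+2)\geqslant8,\quad\Lambda(k+3)\geqslant11,\quad\Lambda(2k+4)\geqslant23.
\end{equation}

\begin{lemma}
\label{lemma:count}
Let $S$ be a coordinate surface of degree $a$ that is quasismooth at $P$, and let $\gamma$ be a form of degree $n'$ on $S$ with $u(\gamma)>n'(k+1+\eta)$. Suppose that its divisor is reduced near $P$, except possibly for one smooth curve $x=0$ of multiplicity $m$. Take an integer $t$ with $2\leqslant t\leqslant n'$, and put
$$
M=t(k+1+\eta)-k-1,\qquad l=a+t-1.
$$
\begin{enumerate}
\item If $tm\leqslant n'$, every function of character $l$ is congruent modulo $\{u>M\}$ to a form of degree~$l$.
\item If $n'<tm\leqslant2n'$, every function of character $l$ that is divisible by $x$ is congruent modulo $\{u>M\}$ to a form of degree $l$ that vanishes on the curve $x=0$ near $P$.
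\end{enumerate}
\end{lemma}

\begin{proof}
The multiplier ideal of $\frac{t-\epsilon}{n'}\operatorname{div}\gamma$ lies in $\{u>M\}$ for small $\epsilon>0$. Its saturation is $(1)$ in the first case and $(x)$ in the second. Apply Lemma~\ref{lemma:vanishing} with $\kappa=a-1$.
\end{proof}

If $r=1$, the forms in question thus span a space of dimension at least $\Lambda(M)$ in the first case, and at least $\Lambda(M-u(x))$ in the second.

\section{Smooth base curves.}
\label{section:transversal}

Here we prove Lemma~\ref{lemma:transversal}. Suppose that no non-zero linear form lies in $\mm^2$. Choose independent linear forms $x,y$ that vanish at $P$. They are a part of a system of local coordinates. If $P$ is a vertex, then $c\geqslant2$, and we write $(b_1,b_2,b_3)=(1,1,b)$.

If $r=b=1$, we put $\eta=1$ and choose $x,y$ with $dx(\xi)=dy(\xi)=0$. In this case $(d,c)$ is $(5,2)$ or $(6,3)$, so $\mult_P(g)\leqslant2n$ by Lemma~\ref{lemma:T}. In all other cases we put $\eta=0$.

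Replace $y$ by a general combination of $x$ and $y$, and let $S$ be the surface $y=0$. Then $g|_S$ has the same multiplicity at $P$ as $g$, and Lemma~\ref{lemma:monomial} gives a valuation $u$. In the ring $R/(y)$, write $g=x^{n-n'}\gamma$, where $\gamma$ is a form of degree $n'$ that is not divisible by $x$. Since $u(x)\leqslant k$, we have
\begin{equation}
\label{equation:gamma}
u(\gamma)>n'(k+1+\eta).
\end{equation}
Non-zero linear forms on $S$ have multiplicity at most one at $P$, so $n'\geqslant2$.

The curve $\Gamma$ given by $x=y=0$ is quasismooth at $P$. So we can write
$$
F|_{y=0}=\psi\Psi+xG,
$$
where $\psi$ and $\Psi$ do not involve $x$, the polynomial $\psi$ is irreducible, and $\Psi(P)\ne0$. Let $Z\subseteq\Gamma$ be the curve $\psi=0$, and put $q=\deg\psi$. The differential of $\psi$ on $U$ at $P$ is a combination of $dx$ and $dy$, so $q\geqslant2$ by our assumption.

Near $P$, write $\gamma=x^m\gamma_1$, where $m=\ord_Z(\gamma)$. Then $\gamma_1$ is reduced by Bertini's theorem. Put
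$$
V=r\big(-K_X^3\big),\qquad V'=V(d-1)/d,\qquad j=(\gamma_1\cdot x)_P.
$$

\begin{lemma}
\label{lemma:base-curve}
If $m=0$, then $j\leqslant n'V$. If $m>0$, then $2m\leqslant n'$ and $j\leqslant n'V'$.
\end{lemma}

\begin{proof}
Only finitely many points of $Z$ are not quasismooth on $\Gamma$. At each of them, at most one member of the pencil spanned by $x,y$ is not quasismooth. So $G\neq0$ at these points by the generality of $y$. Hence $\hat S$ is smooth along $\hat Z$, and $\theta=x/\Psi=-\psi/G$ is a local equation of $\hat Z$ at all its points. The function $\gamma/\theta^m$ is regular and non-zero on $\hat Z$, and has degree $n'+m(d-q-1)$. Since $-rK_X\cdot Z=qV/d$, we get
$$
j\leqslant\big(n'+m(d-q-1)\big)qV/d.
$$
This settles the case $m=0$. For $m>0$ it suffices to show that $q<d$ and $mq\leqslant n'$.

In this case $\gamma\in(x,\psi)$. Since $\gamma\notin(x)=(x,\psi)\cap(x,\Psi)$, we have $\gamma\notin(x,\Psi)$. In particular, $q<d$. The function $\gamma/\psi^m$ is regular on $\hat S$ near the scheme $x=\Psi=0$, and its restriction to this scheme is not zero. This scheme is a punctured cone in $\CC^3$ given by one equation. So the restriction is given by a polynomial, and its degree $n'-mq$ is non-negative.
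\end{proof}

Put $k'=u(x)$. Then $u(\gamma)\leqslant mk'+jk/k'$ by \eqref{equation:local}. The right-hand side is convex in $k'\in[1,k]$, so \eqref{equation:gamma} gives
\begin{equation}
\label{equation:convex}
n'(k+1)<\max\big\{m+jk,\ mk+j\big\}.
\end{equation}
By Lemma~\ref{lemma:base-curve}, this implies that $V>1$.

If $P$ is not a vertex, then $r\geqslant2$. Since the singularities of $X$ are isolated, the weights are then $1,1,b,p_1r,p_2r$ with coprime $p_1,p_2\geqslant2$. This gives
$$
V=\frac{1+b+(p_1+p_2)r}{bp_1p_2r}\leqslant\frac{1+p_1+p_2}{p_1p_2}\leqslant1.
$$
So $P$ is a vertex, and $e\geqslant3$ by Lemma~\ref{lemma:involution}. We apply Lemma~\ref{lemma:count}(1) with $t=l=2$ to the surface $S\subset\PP(1,b,c,r)$.

If $\eta=1$, we get $\Lambda(k+3)\leqslant7$, contrary to \eqref{equation:count}.

Let $\eta=0$. We have $b+1=(e-1)r\geqslant2r$, and the inequality $V>1$ reads $(b-1)(c-1)<r+2$. This leaves the following cases.
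$$
\begin{array}{c|ccccc}
(r,b,c)&(1,2,2)&(1,2,3)&(1,3,2)&(2,3,2)&(3,5,2)\\\hline
V&3/2&7/6&7/6&4/3&11/10\\
V'&5/4&1&1&7/6&1\\
h^0(\OO_S(2))&5&4&4&3&2
\end{array}
$$
In each of them $V\leqslant3/2$, so $mk+j\leqslant n'(k+1)$. Then \eqref{equation:convex} gives $k(V-1)>1$ if $m=0$, and $2k(V'-1)>1$ if $m>0$. Since $2(V'-1)\leqslant V-1$, we always have $k>1/(V-1)$.

If $r=1$, then $k>2$ and $\Lambda(k+1)\geqslant6$. If $r=2$, then $k>3$, and the four even monomials $1,s^2,s^4,sf$ satisfy $u\leqslant k+1$. If $r=3$, then $k>10$, and four of the powers $s^i$ with $i\leqslant11$ have character $2$. Each of these contradicts Lemma~\ref{lemma:count}(1). This proves Lemma~\ref{lemma:transversal}.

\section{Tangent anticanonical surfaces.}
\label{section:tangent}

Here we prove Lemma~\ref{lemma:tangent}. Suppose that $P$ is a vertex with $c=1$. By Lemma~\ref{lemma:pencil}, we may denote the local coordinates by $x,y,z$, with weights $1,a,b$. Then $a$ and $b$ are coprime to $r$, and
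$$
a+b=(e-1)r,\qquad d=1+a+b+r.
$$
We order them so that $a\leqslant b$, with one exception: if $r\geqslant2$, $e\geqslant3$ and $|a-b|=1$, we take $a=b+1$. If $r=1$, then Table~5 in \cite{IF00} shows that $b=a+2$, or $b=a+1\leqslant4$, or $b=a\leqslant2$.

Put $\eta=1$ if $(a,b,r)$ is $(1,1,1)$, $(2,2,1)$ or $(1,1,2)$, and put $\eta=0$ otherwise. If $\eta=1$, intersect $D\cdot T$ with a general surface in $|-aK_X|$ through $P$. We get $(r+1)\mult_P(g)\leqslant nd/a$, so $\mult_P(g)\leqslant2n$.

Let $L$ be the curve $\ell=x=y=0$ in the weighted projective space. If $a=b$, we adjust the coordinates as follows.
\begin{itemize}
\item If $\eta=0$, we take $y$ general in the span of $y,z$. Then $L\not\subset X$.
\item If $\eta=1$, and $a=1$ or $dx(\xi)=0$, we arrange that $dx(\xi)=dy(\xi)=0$.
\item If $\eta=1$, $a=2$ and $dx(\xi)\ne0$, we add multiples of $xw$ to $y,z$ so that $dy(\xi)=dz(\xi)=0$, and take $y$ general in their span. Then $L\not\subset X$.
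\end{itemize}
Let $\psi$ be a general form of degree $a$ in the ideal $(x,\ell)$. In the last case of the list, we let $\psi$ be a general form in $x,\ell$ only. Replace $y$ by $y-\psi$, and let $S$ be the surface $y=0$.

The curve $D\cap S$ is reduced outside $L$, and $S$ contains no component of $D\cap T$ other than $L$. If $\eta=1$, the tangent plane of $S$ is general among those containing $\xi$, so $\mult_P(g|_S)\leqslant2n$. Thus Lemma~\ref{lemma:monomial} gives a valuation $u$ with $u(g)>n(k+1+\eta)$. If $e=2$, Lemma~\ref{lemma:involution} allows us to take $\dd=(g,\ell^n)+\mm^M$, so that $u(\ell)>k+1+\eta$ as well.

Write
$$
F|_{\ell=y=0}=x^i\rho(x,z,w),
$$
where $x$ does not divide $\rho$. On the chart of $S$, the functions $\ell$ and $x^i\rho$ differ by a unit. We have $i\geqslant1$ if and only if $L\subset X$. Put $m=\mult_{\hat L}(g)$ in this case, and $m=0$ otherwise. Put $N=n-m$ and $\gamma=g|_S/x^m$. Then $N\geqslant0$ by Lemma~\ref{lemma:curves}.

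\begin{lemma}
\label{lemma:residual}
The function $\gamma$ is regular at $P$, and $(\gamma\cdot\rho)_P\leqslant N(d-i)/b$. Moreover,
\begin{equation}
\label{equation:key}
(k+1+\eta)\,u(\rho)<k\,\frac{d-i}{b}.
\end{equation}
\end{lemma}

\begin{proof}
If $L\subset X$, then $g\in(\ell,x,y)^m$ locally on $\hat X$, because $\hat X$ and $\hat L$ are smooth. So $\gamma$ is regular at $P$. Its restriction to the punctured cone over the curve $\{\rho=0\}\subset\PP(1,b,r)$ is also regular, and has degree $N$. No component of this curve lies in $D$, and the curve has degree $(d-i)/(br)$. This gives the first inequality.

Since $u(x)\leqslant k$, we have $u(\gamma)>N(k+1+\eta)$. If $u(\rho)>0$, then \eqref{equation:local} gives $N>0$ and \eqref{equation:key}. If $u(\rho)=0$, then \eqref{equation:key} holds because $i\leqslant a<d$ by the next lemma.
\end{proof}

\begin{lemma}
\label{lemma:contact}
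Suppose that $L\subset X$. Then $i\leqslant a$, and $i=1$ if there is a monomial of degree $a-1$ in $z,w$. If $r,b\geqslant2$, then either $b$ divides $r+1$, or $i=1$ and $b$ divides $d-1$.
\end{lemma}

\begin{proof}
The derivatives $F_z,F_w$ vanish on $L$, and $F_\ell$ has a zero on $L$. Suppose that $F_y|_L=0$. Then $F_x|_L\ne0$, so $i=1$. Quasismoothness at the point $w=0$ of $L$ shows that $b$ divides $d-1$.

Suppose that $F_y|_L\ne0$. In the coordinates used before subtracting $\psi$, the cone $\hat T$ is a graph $y=\phi(x,z,w)$ near a general point of $\hat L$. The number $i$ is the order of $\psi|_{\ell=0}-\phi$ in $x$. Since $\psi$ is general, $i$ does not exceed the exponent of $x$ in any monomial of $\psi|_{\ell=0}$. Finally, $F$ contains a monomial $yz^pw^q$, and $p\geqslant1$ because $\ell\in\mm^2$. We have $(p-1)b+(q-1)r=1$. If $r,b\geqslant2$, this forces $q=0$, so $b$ divides $r+1$.
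\end{proof}

\begin{lemma}
We have $e\geqslant3$.
\end{lemma}

\begin{proof}
Suppose that $e=2$. Then $r=a+b$ and $d=2r+1$. So either $a<b$ and $d<4b$, or $a=b=\eta=1$ and $d=5$. If $i=0$, then $u(\rho)>k+1+\eta$. This contradicts \eqref{equation:key}, since $(k+1+\eta)^2\geqslant4(1+\eta)k$. So $i\geqslant1$.

Let $a=b=1$. Then $i=1$ and $u(\rho)>k+2-u(x)\geqslant2$. The function $\rho$ is even, and it has no term $s^2$. So $u(\rho)\geqslant\min\{4,k+1\}$, and $(k+2)u(\rho)>4k$, contrary to \eqref{equation:key}.

Let $a<b$. By Lemma~\ref{lemma:contact}, the number $b$ divides $a+1$ or $2$. So $b=a+1$, $r=2b-1$ and $d=4b-1$. We have $x^i\rho=wf_{2b}(x,z)+f_{4b-1}(x,z)$, where the subscripts are degrees, and $z^2$ does not occur in $f_{2b}$. So $x^b$ divides $f_{2b}$, and $x^a$ divides $f_{4b-1}$. Hence $i=a$, $d-i=3b$ and $\rho\in(xz)+\mm^3$. The characters of $x$ and $z$ differ, so one of them is proportional to $f$ modulo $\mm^2$. Thus $u(\rho)\geqslant\min\{3,k+1\}$, and $(k+1)u(\rho)>3k$, contrary to \eqref{equation:key}.
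\end{proof}

\begin{lemma}
We have $r=1$.
\end{lemma}

\begin{proof}
Suppose that $r\geqslant2$. To contradict \eqref{equation:key}, it is enough to show that
\begin{equation}
\label{equation:rho}
\mult_P(\rho)\geqslant(d-i)/b.
\end{equation}
The function $x^i\rho\in\mm^2$ has character $1$. So its only possible quadratic term is $z^2$.

First we note that \eqref{equation:rho} holds if
\begin{equation}
\label{equation:special}
b=r+1,\qquad d=3r+1,\qquad i\leqslant r-1.
\end{equation}
Indeed, both $x$ and $z$ then have character $1$, so $\mult_P(\rho)\geqslant r+1-i\geqslant(3r+1-i)/(r+1)$.

Let $a\leqslant b$, so that $b\ne a+1$. Since $2r\leqslant a+b$, we have $r<b$ and $d\leqslant3b$. If $z^2w^j$ has degree $d$, then $b-a-1=(1-j)r$, which gives $j=0$ and $d=2b$. So \eqref{equation:rho} holds if $i=0$. If $i=1$ and $b$ divides $d-1$, then $d-1\leqslant2b$ and $\mult_P(\rho)\geqslant2$, so it holds again. Otherwise $L\subset X$, so $a<b$, and $b=r+1$ by Lemma~\ref{lemma:contact}. Then $a=r-1$, and we have \eqref{equation:special}.

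Let $a=b+1$. Then $r$ and $e-1$ are odd, so $9\leqslant3r\leqslant2b+1$. We have $d=2b+r+2$, and $z^2$ has character $-1\ne1$. If $b\geqslant r+2$, then $i=0$ by Lemma~\ref{lemma:contact}, and $\mult_P(\rho)\geqslant3\geqslant d/b$. Otherwise $(a,b,r)=(5,4,3)$. Then $i\leqslant1$ by Lemma~\ref{lemma:contact}, and we have \eqref{equation:special}.
\end{proof}

From now on $r=1$. Then $i\leqslant1$, and $S\subset\PP(1,1,1,b)$. If $b=a+2$, then $d=2b$, and $F$ contains $z^2$ by quasismoothness. So $i=0$ and $u(\rho)\geqslant2$, contrary to \eqref{equation:key}. In the remaining cases, put $K=(d-1)/b$. It equals $2$ if $b=a+1$, it equals $5/2$ if $a=b=2$, and it equals $3$ if $a=b=1$. Thus $K\leqslant2+\eta$.

If $i=1$, then $g|_S$ has order exactly $m$ along $L$, because $\psi$ contains $xw^{a-1}$ and $\ell w^{a-1}$ with general coefficients. So $\gamma$ is reduced in all cases, and Lemma~\ref{lemma:count} applies to $g|_S$. Put $k'=u(x)$ and $\sigma=u(\gamma)/k$. The inequality $u(g)>n(k+1+\eta)$ becomes
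\begin{equation}
\label{equation:sigma}
k(\sigma-n)>(1+\eta)n-mk'.
\end{equation}

\begin{lemma}
\label{lemma:line}
Suppose that $i=1$. Then $k'$ is an integer, and
$$
n<\sigma\leqslant\mult_P(\gamma)\leqslant KN,\qquad\sigma k'\leqslant(\gamma\cdot x)_P\leqslant Km+N/b\leqslant Kn.
$$
\end{lemma}

\begin{proof}
We have $\rho(P)=0$, so $\sigma\leqslant\mult_P(\gamma)\leqslant KN$ by Lemma~\ref{lemma:residual}. Write $F|_{y=0}=\ell H+x\rho$. Then $H(P)\ne0$, and $H\ell\in(x)$ on $\hat S$. So $gH^m/x^m$ is regular along $\hat L$. It restricts to a non-zero form of degree $n+m(d-2)$ in $z,w$. Its order at $P$ is at most $(n+m(d-2))/b=Km+N/b$. With \eqref{equation:local}, this gives the second chain of inequalities.

If $\sigma\leqslant n$ or $k'=k$, we may replace $k$ by $k'$ in \eqref{equation:sigma}. Then
$$
(1+\eta)n<k'(\sigma-N)\leqslant k'\sigma(1-1/K)\leqslant(K-1)n,
$$
which is false. So $\sigma>n$ and $k'<k$, and hence $k'$ is an integer.
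\end{proof}

\begin{lemma}
The case $b=a+1$ does not occur.
\end{lemma}

\begin{proof}
Here $d=2b+1$ and $\eta=0$. We claim that $\mult_P(\gamma)\leqslant n+N/(2b)$. If $i=0$, this follows from Lemma~\ref{lemma:residual}, because $\mult_P(\rho)\geqslant2$. If $i=1$, it is the average of the bounds $2N$ and $2m+N/b$ in Lemma~\ref{lemma:line}, which also gives $k'=1$ and $2m<n$.

In both cases \eqref{equation:sigma} gives $k(\mult_P(\gamma)-n)>N$. Hence $k>2b$. Since $\mult_P(\gamma)-n$ is a positive integer, we also have $n\geqslant N\geqslant2b\geqslant4$. By Lemma~\ref{lemma:count} with $t=3$,
$$
h^0\big(\OO_S(b+1)\big)\geqslant\Lambda(2k+1)\geqslant(4b+2)+(2b+2)+2.
$$
For $b=2,3,4$, the left-hand side is $13,18,24$, and the right-hand side is $18,24,30$.
\end{proof}

\begin{lemma}
The case $a=b=2$ does not occur.
\end{lemma}

\begin{proof}
Suppose that $n=2$. If $D$ is singular along a curve $Z$, then $dg=\phi\,dF$ on $\hat Z$, where $\phi$ is a regular function of degree $-4$. So $\phi=0$, and all partial derivatives of $g$ vanish on $Z$. Then $g$ is an irreducible quadratic form in $\ell,x,w$, and $Z$ lies in the finite subset $\ell=x=w=0$ of $X$, which is absurd. So $D$ has isolated singularities, and Lemma~\ref{lemma:double} applies to $\frac12D$. The span of $1,x,xy,xyz$ contradicts it, because $h=3$.

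So $n\geqslant3$. If $i=1$, then Lemma~\ref{lemma:line} gives $m<3n/5$ and $k'n<n/2+2m$, so $k'=1$. By Lemma~\ref{lemma:count} with $t=3$, we get $\Lambda(2k+4)\leqslant h^0(\OO_S(4))=22$, contrary to \eqref{equation:count}.
\end{proof}

It remains to consider the quartic threefold. We apply Lemma~\ref{lemma:count} with $t=2$. If $2m\leqslant n$, we get $\Lambda(k+3)\leqslant10$, contrary to \eqref{equation:count}. So $2m>n$ and $i=1$. The quadratic forms on $\PP^3$ that vanish on $L$ span a space of dimension $7$, so
$$
\Lambda(k+3-k')\leqslant7.
$$
By Lemma~\ref{lemma:line}, we have $k'\in\{1,2\}$, and \eqref{equation:count} excludes $k'=1$. For $k'=2$, Lemma~\ref{lemma:line} gives
$$
\sigma-n\leqslant3N-n,\qquad2(\sigma-n)\leqslant n-2N.
$$
So $3(\sigma-n)\leqslant N$. But $k(\sigma-n)>2N$ by \eqref{equation:sigma}. Hence $k>6$ and $\Lambda(k+1)\geqslant10$. This contradiction proves Lemma~\ref{lemma:tangent}.

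\section{Anticanonical divisors.}
\label{section:corollaries}

Let $X$ be terminal. By Theorem~\ref{theorem:main}, both corollaries are statements about the surfaces $T\in|-K_X|$. We may assume that $T$ is given by $x_0=0$. It is then a surface of degree $d$ in the well-formed space $Y=\PP(a_1,\ldots,a_4)$, and $K_Y=\OO_Y(-d)$.

Suppose that $T$ is not quasismooth at a point $P$ with stabilizer $\mu_r$. Then $\partial F/\partial x_0$ does not vanish at $P$, so $r$ divides $d-1$. Moreover, forgetting $x_0$ identifies the charts of $(X,T)$ and $(Y,T)$ at $P$.

\begin{proof}[Proof of Corollary~\ref{corollary:bound}]
Suppose that the threshold $\lambda$ of $T$ at $P$ is smaller than $1$. The multiplier ideal of $\lambda T$ is non-trivial and $\mm$-primary by Remark~\ref{remark:coordinate}. By Lemma~\ref{lemma:vanishing}, for every multiple $l$ of $r$ with $l>(\lambda-1)d$, some form of degree $l$ on $Y$ does not vanish at $P$. Taking $l=r$, we see that $r$ is one of $a_1,\ldots,a_4$, so $r\leqslant a$. There are no forms of degree $-r$, so $\lambda\geqslant1-r/d\geqslant1-a/d$.

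If $d>3a$, then $1-a/d>2/3$. Otherwise $d=2a+1$. By Table~5 in \cite{IF00}, this happens only for the families No.~2, 5, 8, 13, 24, 25 and 46, where $a\leqslant10$. So $1-a/d\geqslant11/21$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corollary:general}]
By Proposition~2.1.1 in \cite{CPW14}, the pair $(X,T)$ is log canonical for every hyperplane section $T$ of a general quartic $X$. In view of Example~\ref{example:known}, it remains to consider general hypersurfaces
$$
X_5\subset\PP(1,1,1,1,2),\qquad X_6\subset\PP(1,1,1,2,2),\qquad X_7\subset\PP(1,1,1,2,3).
$$

Fix a hyperplane $Y$ of degree one and a point of $Y$ where some linear form does not vanish. Such pairs depend on at most $6$ parameters. Since $d\geqslant2a_4$, the $2$-jet of $F|_Y$ at this point can be arbitrary. The $2$-jets with no constant or linear term and with quadratic part of rank at most one have codimension $7$. So, outside the base locus of $|-K_X|$, every singular point of every $T$ has quadratic part of rank at least two. The pair $(X,T)$ is log canonical at such points.

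The base points of $|-K_X|$ are the singular points of $X$. Every $T$ is quasismooth at the singular points of $X_6$, because $2$ does not divide $5$. The same holds at the point of index $2$ of $X_7$, because $F$ contains $x_3^2x_4$. At the point of index $a_4$ of $X_5$ or $X_7$, exactly one $T$ is not quasismooth. Its weighted tangent cone is a general cubic in $\PP^2$ or a general quartic in $\PP(1,1,2)$. So on the chart it has a simple elliptic singularity, and $(X,T)$ is log canonical.
\end{proof}

\end{document}
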